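# The standard model as the ground state of an SO(10) domain-wall brane

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a 4+1-dimensional SO(10) domain-wall brane whose unbroken gauge group is exactly ${\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)_Y$. The Higgs sector consists of a singlet, a 45 and a 16, with a quartic potential. In flat space we prove that, for an open set of such potentials, this group is selected by every wall of least tension. We then give an analytic solution with full gravitational backreaction, and prove that it has no unstable scalar, gauge or metric mode and no normalisable massless scalar. The six chiral multiplets of a family are localised at six different positions. Adding a 10 gives an analytic, linearly stable wall with electroweak symmetry breaking.

## I. Introduction

Our universe might be a domain wall in a space with one more dimension [1]. Such a wall traps chiral fermions through their Yukawa couplings, and traps the graviton by the type 2 Randall-Sundrum mechanism [2]. Dvali and Shifman proposed that it can also trap the gauge bosons of a group that is unbroken inside the wall and embedded in a larger, confining group outside [3]. Grand unification is therefore a natural setting for these models.

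For SU(5) the programme is well developed. Davies, George and Volkas obtained the standard model group $G_{\rm SM}$ inside a self-gravitating wall [4]. Arai and collaborators built flat-space models in which gauge bosons are localised by the Ohta-Sakai kinetic term [5], and in which a perturbative potential for the wall positions favours $G_{\rm SM}$ [6,7]. Pantoja analysed the perturbations of gauged, self-gravitating SU(5) walls [8].

SO(10) is harder, because its rank must be reduced and an adjoint Higgs cannot reduce it. After early work on O(10) kinks [9], Thompson and Volkas found walls preserving ${\rm SU}(5)\times{\rm U}(1)$ with a quartic potential, and the left-right group with a sextic one [10]. Their stability analysis concerned flat space. They sketched further breaking by spinor Higgs fields, but left the backreaction of those fields open. Chavez, Guerrero and Rodriguez later established perturbative stability for three other self-gravitating SO(10) walls, again with unbroken groups of rank five [11]. To our knowledge, no five-dimensional SO(10) wall solution with unbroken group $G_{\rm SM}$ has been given.

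The purpose of this paper is to construct one, and to show that the dynamics selects it. Our main tool is a rearrangement that sends any configuration to a $G_{\rm SM}$-invariant one without raising either its potential or its gradient energy. This allows a comparison with all competing walls, where previous SO(10) analyses treated small perturbations.

Several ingredients are borrowed. The constant vacua of the $45+16$ potential, including tree-level standard model vacua near flipped SU(5), are known from four dimensions [12,13]. We use an inequality of Li [14], the superpotential method [15,16], and the radial profiles and warp factor of [4,10].

Sections II and III specify the theory, and Sec. IV constructs the model. Sections V and VI contain remarks and our conclusion. The energy and stability proofs are in the appendices.

## II. The domain-wall brane setup

The scalars are a real singlet $\phi$, a real antisymmetric matrix $X\sim45$, and a spinor $\zeta\sim16$. We write
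$$\Phi=(X,\zeta),\qquad u=(\phi,\Phi),\qquad |X|^2=-\tfrac12{\rm Tr}X^2,\qquad |\Phi|^2=|X|^2+\zeta^\dagger\zeta .$$
With signature $(-++++)$ and extra coordinate $y$, the bosonic action is
$$S=\int d^5x\sqrt{-g}\left[\frac{R}{2\kappa^2}-\frac12(\partial\phi)^2-\frac12|D\Phi|^2-V-\frac{\beta}{4}F^a_{MN}F^{aMN}\right].\tag{1}$$

An SO(10) rotation brings $X$ to five $2\times2$ blocks with entries $\pm\omega_i$, and we then write $X=(\omega_1,\dots,\omega_5)$. Let $\hat X$ be the hermitian matrix representing $X$ on the 16. It is normalised to have eigenvalues $\sum_is_i\omega_i$, where $s_i=\pm1$ and $\prod_is_i=1$. Let $e_0$ be the unit weight vector with all $s_i=1$. Its stabiliser is SU(5).

As in [10], we impose the $Z_2$ symmetry $(\phi,X)\to(-\phi,-X)$. The most general quartic potential is then
$$V=U(\phi^2,|X|^2,|\zeta|^2)+\lambda_1P(X)+\lambda_2|\hat X\zeta|^2+\lambda_3\sum_a|\zeta^TC\tau^a\zeta|^2+\gamma\,\phi\,\zeta^\dagger\hat X\zeta .\tag{2}$$
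Here $U$ is a polynomial of degree two, the $\tau^a$ generate the Clifford algebra, $C$ is its conjugation matrix, and
$$P(X)=\tfrac12{\rm Tr}X^4-\tfrac15|X|^4=\sum_i\omega_i^4-\tfrac15\Big(\sum_i\omega_i^2\Big)^2\ge0 .$$
The $\lambda_3$ term vanishes on $e_0$, since twice its weight is not a weight of the 10. For $\gamma=0$ the potential has the additional symmetry $X\to-X$.

In flat space we assume that $V\ge0$, with zeros only at $u_\pm=(\pm v,0)$. A *minimal wall* is a configuration with $u(\pm\infty)=u_\pm$ that minimises the tension
$$T[u]=\int dy\,\left(\tfrac12|u'|^2+V\right).\tag{3}$$
Gauge fields cannot lower this energy. Their $y$ component can be gauged away, and the other components contribute non-negative terms.

## III. Gauge field localisation

Our walls have $F_{MN}=0$, so they do not depend on the function $\beta$. We allow two choices,
$$\beta={\rm constant}\qquad\text{or}\qquad\beta=|\Phi|^2/\Lambda_g^2 .\tag{4}$$
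The first is appropriate to the Dvali-Shifman mechanism, which remains conjectural in 4+1 dimensions.

The second is of Ohta-Sakai type [5] and needs no assumption about confinement. If $\beta$ is integrable across the wall, each unbroken generator has a normalisable zero mode that is constant in $y$. Its coupling is therefore universal, with $g_4^{-2}=\int\beta\,dy$. All our stability results hold for both choices.

## IV. The ${\rm SO}(10)\to{\rm SU}(3)\times{\rm SU}(2)\times{\rm U}(1)_Y$ model

### A. Domain wall construction

Define the orthonormal Cartan elements $Y$ and $J$, and their combinations $X_\theta$, by
$$Y=\frac{(2,2,2,-3,-3)}{\sqrt{30}},\qquad J=\frac{(1,1,1,1,1)}{\sqrt5},\qquad X_\theta=Y\cos\theta+J\sin\theta .\tag{5}$$
The generator $J$ commutes with the SU(5) that fixes $e_0$, and $Y$ is the hypercharge direction of that SU(5). Hence the stabiliser of $(X_\theta,e_0)$ is $G_{\rm SM}={\rm S(U(3)\times U(2))}$ whenever $\cos\theta\ne0$.

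Put $\theta_0=\arcsin\frac15$. For $0<\theta<\theta_0$, a positive multiple of $X_\theta$ has the form $(a,a,a,-b,-b)$ with $a<b<\frac32a$. The eigenvalues of $\hat X$ on the standard model multiplets are then
$$\begin{array}{c|cccccc}&\nu^c\ (e_0)&Q&d^c&e^c&L&u^c\\ \hline q_i&3a-2b&a&2b-a&3a+2b&-3a&-a-2b\end{array}\tag{6}$$
These six numbers are distinct, and $3a-2b$ is strictly the smallest in modulus.

For a general $X\neq0$, let $\sigma(X)$ be the smallest modulus of an eigenvalue of $\hat X$. Define the rearrangement
$$\theta(X)=\min\left\{\theta_0,\ \arcsin\frac{\sigma(X)}{\sqrt5\,|X|}\right\},\qquad\tilde X=|X|\,X_{\theta(X)},\qquad\tilde\zeta=|\zeta|\,e_0 ,$$
with $\tilde X=0$ when $X=0$.

**Lemma 1.** *The rearrangement preserves $|X|$ and $|\zeta|$, and has the following properties.*

1. *$P(\tilde X)\le P(X)$. If $\theta(X)<\theta_0$, equality requires $X$ or $-X$ to be SO(10)-conjugate to $\tilde X$.*
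2. *It does not increase $|\hat X\zeta|$.*
3. *Along any path, $|\tilde X'|\le|X'|$ and $|\tilde\zeta'|\le|\zeta'|$ almost everywhere.*

This fixes the symmetry-breaking pattern from the signs of the couplings alone.

**Theorem 1.** *Let $\lambda_1,\lambda_2>0$, $\lambda_3\ge0$ and $\gamma=0$. Consider any minimal wall on which neither $X$ nor $\zeta$ vanishes identically. After a constant SO(10) rotation, and possibly $X\to-X$, it has the form*
$$X=\rho(y)X_{\theta(y)},\qquad\zeta=z(y)e_0,\qquad\rho>0,\quad z>0,\quad0<\theta<\theta_0 .\tag{7}$$
*Its unbroken group is therefore $G_{\rm SM}$ at every finite $y$.*

We next show that both fields do condense, by constructing an analytic solution. Consider the homogeneous quartic
$$\mathcal Q(\Phi)=\lambda_1P(X)+\lambda_2|\hat X\zeta|^2+\lambda_3\sum_a|\zeta^TC\tau^a\zeta|^2+\lambda_4\left(|X|^2-|\zeta|^2\right)^2,\tag{8}$$
with
$$\lambda_1,\lambda_2>0,\qquad\lambda_3\ge0,\qquad\lambda_4>\frac{\lambda_2}{20}+\frac{3\lambda_2^2}{10\lambda_1}.\tag{9}$$
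Let $\mathcal Q_0$ be its minimum on $|\Phi|=1$, and set $\Delta=\mathcal Q-\mathcal Q_0|\Phi|^4\ge0$.

**Lemma 2.** *Up to SO(10) and $X\to-X$, the function $\Delta$ has exactly one zero on the unit sphere. It is*
$$n=\big((a,a,a,-b,-b),\,ze_0\big),\qquad 0<a<b<\tfrac32a,\quad z>0 .$$
*The Hessian of $\Delta$ at $n$ is positive definite on the 43 directions orthogonal to $n$ and to its SO(10) orbit.*

For example, $\lambda_1:\lambda_2:\lambda_4=20:4:5$ gives $(a,b,z)=(4,5,10)/\sqrt{198}$ and $\mathcal Q_0=\lambda_4/55$.

Write $r=|\Phi|$, $N=\phi^2+r^2-v^2$ and $\epsilon=\kappa^2v^2/3$. Flat space corresponds to $\epsilon=0$, but we retain $\epsilon$ for later use. We choose the quartic potential
$$V=-2\epsilon m^2v^2+\tfrac12(1+4\epsilon)m^2r^2-(1+2\epsilon)\frac{m^2}{v^2}r^2N+\frac\lambda4N^2+\Delta(\Phi),\qquad\lambda v^2>\left(\tfrac92+8\epsilon\right)m^2 .\tag{10}$$

Introduce $W=m\phi\,(v-N/2v)$, a cubic superpotential of the type studied in [17]. Its derivatives are $\partial_\phi W=m(r^2-\frac32N)/v$ and $\nabla_\Phi W=-m\phi\Phi/v$. Substituting $\phi^2=v^2+N-r^2$ gives
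$$V=\tfrac12|\nabla W|^2-\tfrac23\kappa^2W^2+V_+,\qquad V_+=\left[\frac\lambda4-\left(\frac98+2\epsilon\right)\frac{m^2}{v^2}+\frac{\epsilon m^2\phi^2}{2v^4}\right]N^2+\Delta .\tag{11}$$
The square bracket is positive, so $V_+\ge0$. The configuration
$$\phi=v\tanh my,\qquad\Phi=v\,{\rm sech}(my)\,n\tag{12}$$
satisfies $u'=\nabla W$ and $V_+=0$.

**Theorem 2.** *Let $\epsilon=0$.*

*(a) The minimal walls of (10) are (12) and its images under translations, SO(10) and $X\to-X$. Their tension is $2mv^2$.*

*(b) Let a potential of the form (2) have coefficients sufficiently close to those of (10), and shift its minimum value to zero. Then it has a minimal wall, and the subgroup leaving any of its minimal walls invariant is conjugate to $G_{\rm SM}$.*

Part (b) allows $\gamma\ne0$ and unequal masses for $X$ and $\zeta$. The relations among the couplings in (10) are thus needed for the closed form of the solution, but not for its symmetry.

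### B. Localising fermions

A family $\Psi\sim16$ is given the mass operator $h_\phi\phi+h_X\hat X$, with $h_\phi>0$, as in [10]. On the wall (12), multiplet $i$ feels the mass
$$v\,\big(h_\phi\tanh my+h_Xq_i\,{\rm sech}\,my\big),$$
where $q_i$ is given by (6) for the unit vector $n$. This mass changes sign at $\sinh my=-h_Xq_i/h_\phi$. For $h_X\ne0$ the six multiplets therefore sit at six different positions. The coupling $h_X$ breaks $X\to-X$, which is why it matters that Theorem 2(b) permits $\gamma\neq0$.

Put $\vartheta=\arctan\sinh my$, $k_i=h_Xvq_i/m$ and $\nu=2h_\phi v/m$. The left-handed zero modes are
$$f_i=(\cosh my)^{-h_\phi v/m}\,e^{-k_i\vartheta},\tag{13}$$
with squared norms
$$\mathcal N_i=\frac1m\int_{-\pi/2}^{\pi/2}\cos^{\nu-1}\!\vartheta\;e^{-2k_i\vartheta}d\vartheta=\frac{2^{1-\nu}\pi\,\Gamma(\nu)}{m\,\big|\Gamma\big(\frac{\nu+1}2+ik_i\big)\big|^2}.\tag{14}$$
The right-handed solutions $1/f_i$ are not normalisable. Each bulk 16 thus supplies exactly one chiral family.

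### C. Adding warped gravity

For $ds^2=e^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2$, the field equations are
$$3A''=-\kappa^2|u'|^2,\qquad6A'^2=\kappa^2\left(\tfrac12|u'|^2-V\right),\qquad u''+4A'u'=\nabla V .$$
Both $V_+$ and its gradient vanish on (12). By (11), the field equations then follow from $u'=\nabla W$ and $A'=-\kappa^2W/3$ [15]. Hence (12) is an exact self-gravitating wall, with
$$A=-\epsilon\ln\cosh my .\tag{15}$$
The constant term in (10) is the usual Randall-Sundrum tuning of the cosmological constant.

The fermion profiles acquire a factor $e^{-2A}$ and are normalised with weight $e^{3A}$. Equation (14) therefore holds with $\nu=2h_\phi v/m-\epsilon$, and the zero modes are localised when this number is positive.

**Theorem 3.** *Let $\epsilon>0$, and linearise the full theory (1), (10) about the wall (12), (15). Every normalisable mode has real four-dimensional mass squared $m_4^2\ge0$. The only normalisable massless modes are the graviton and, when $\beta=|\Phi|^2/\Lambda_g^2$, the twelve gauge bosons of $G_{\rm SM}$.*

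The gauge coupling in the latter case is $g_4^2=m\Lambda_g^2/2v^2$. The absence of massless scalars is not automatic. Two-field walls generated purely by a superpotential can retain a scalar zero mode [16], and here it is the term $V_+$ that removes it.

### D. Electroweak symmetry breaking

The solution (12), (15) and the proof that $m_4^2\ge0$ use only one property of $\Delta$: it is a non-negative, invariant, homogeneous quartic that vanishes at $n$. We may therefore enlarge $\Phi$ and still treat the backreaction exactly.

Add a real $H\sim10$ to $\Phi$, and replace (8) by
$$\mathcal Q_H=\Delta(X,\zeta)+\lambda_5\Big[(b^2-\delta)\big(|X|^2+|\zeta|^2\big)|H|^2-|XH|^2+|H|^4\Big],\tag{16}$$
where $b$ is the number in Lemma 2. Let $n_H$ minimise $\mathcal Q_H$ on the enlarged unit sphere, and form the potential (10) as before. Then (12), with $n_H$ in place of $n$, is an exact warped wall with no unstable modes.

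**Proposition.** *Fix a sufficiently small $\lambda_5>0$. For small $\delta>0$, the stabiliser of $n_H$ is ${\rm SU}(3)\times{\rm U}(1)_{\rm em}$, and its $H$ component tends to zero as $\delta\to0$.*

*Proof.* Put $r_0^2=|X|^2+|\zeta|^2$. Let $d$ be the distance from $(X,\zeta)/r_0$ to the zeros of $\Delta$ on the unit sphere. Lemma 2 and compactness give $\Delta\ge c_0d^2r_0^4$ for some $c_0>0$. Also $|XH|^2\le(b^2+2d)r_0^2|H|^2$. At $\delta=0$ we therefore have
$$\mathcal Q_H\ge(c_0-\lambda_5)d^2r_0^4+\lambda_5\big(dr_0^2-|H|^2\big)^2 .$$
For $\lambda_5<c_0$, this vanishes on the unit sphere only when $H=0$ and $d=0$.

For $\delta>0$, adding a small doublet component of $H$ to $n$ makes $\mathcal Q_H$ negative. Hence $n_H$ has $H\ne0$, and up to symmetries it tends to $n$ as $\delta\to0$.

Put $X$ in Cartan form near $(a,a,a,-b,-b)$, and minimise at fixed $X$, $|\zeta|$ and $|H|$. This forces $\zeta\propto e_0$. It also places $H$ in the top eigenspace of $X^TX$, which lies within the last two blocks.

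The entries $\omega_1,\omega_2,\omega_3$ then satisfy the same cubic Lagrange equation. They lie near $a$, which by (A3) below is a simple root of the limiting cubic, so they are equal. The stabiliser in SU(5) of this $X$ and $H$ is ${\rm S(U(3)\times U(1))}$. ∎

The colour triplet in $H$ does not condense, and its Hessian eigenvalue tends to $2\lambda_5(b^2-a^2)>0$. Taking $\delta$ small is the usual tuning of the electroweak hierarchy.

The Yukawa coupling $16\cdot16\cdot10$ now gives masses proportional to the overlaps of normalised profiles with $H$. Since $q_Q+q_{d^c}=q_L+q_{e^c}$, the unnormalised overlaps for the down quark and the electron coincide. For one family, as $\delta\to0$,
$$\left|\frac{m_d}{m_e}\right|=\left(\frac{\mathcal N_L\,\mathcal N_{e^c}}{\mathcal N_Q\,\mathcal N_{d^c}}\right)^{1/2}.\tag{17}$$
The integral (14) is strictly log-convex in $k_i$, and $q_L<q_Q<q_{d^c}<q_{e^c}$. The ratio (17) therefore exceeds one whenever $h_X\ne0$. Thus the SU(5) relation $m_d=m_e$, which survives in the first model of [10], is not imposed here.

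## V. Further remarks

The extension sketched in [10] condenses the component $1(-5)$ of a spinor on the ${\rm SU}(5)\times{\rm U}(1)$ wall. That component is an SU(5) singlet, so it would leave SU(5) unbroken. In our solution, positive $\lambda_2$ selects a different component. Relative to the ${\rm SU}(5)\times{\rm U}(1)$ preserved by $X_{\theta_0}\propto(1,1,1,-1,-1)$, the spinor condenses in the 10, as in flipped SU(5).

The quartic model without $\zeta$ can also be settled completely. Replace $X$ by $|X|$ times a fixed unit minimiser of $\lambda_1P$. This cannot raise the tension, and equality forces the direction of $X$ to be constant and minimising. A minimal wall with $X\not\equiv0$ therefore preserves ${\rm SU}(5)\times{\rm U}(1)$ for every $\lambda_1>0$, with no need for the upper bound on the coupling assumed in [10]. For $\lambda_1<0$ only one $\omega_i$ is nonzero. The group is then ${\rm SO}(8)\times{\rm U}(1)$, rather than the ${\rm U}(1)^5$ suggested there by linear analysis.

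Our results are classical. Global minimality and openness in parameter space are proved in flat space, while with gravity we prove linear stability for the analytic family. The warped wall has the usual continuum starting at zero mass, and the Ohta-Sakai term makes the gauge coupling large far from the wall. We have not computed coupling unification, proton decay or a three-family mass fit. Unification deserves particular attention, because it disfavours the analogous tree-level vacua in four dimensions [13].

## VI. Conclusion

A singlet, a 45 and a 16 with a quartic potential suffice to break SO(10) to the standard model inside a domain wall. The main features of the model are:

- In flat space, every minimal wall has unbroken group $G_{\rm SM}$ on an open set of potentials.
- An analytic warped solution exists, and it is linearly stable in all sectors.
- The wall localises the graviton and complete chiral families. With the Ohta-Sakai term, it also localises exactly the standard model gauge bosons.
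- Electroweak breaking can be included with its full backreaction.

## Appendix A: Minimal walls

### Proof of Lemma 1

If $\theta(X)=\theta_0$, then $P(\tilde X)=0$ and the first claim is immediate.

Otherwise, use the Weyl group and $X\to-X$ to choose the signs of the $\omega_i$ so that $\sum\omega_i=\sigma(X)$. After rescaling,
$$\omega_i=t+x_i,\qquad\sum x_i=0,\qquad\sum x_i^2=30,\qquad0\le t<\tfrac12 .$$
The entries of $\tilde X$ are $t+x_i^*$, where $x^*=(2,2,2,-3,-3)$. The difference
$$G(t)=\sum(t+x_i)^4-\sum(t+x_i^*)^4=\Big(\sum x_i^4-210\Big)+4t\Big(\sum x_i^3+30\Big)$$
is affine in $t$, so it suffices to check the two endpoints.

At $t=\frac12$, all entries of $t+x^*$ have the same modulus. The two vectors have equal norms, so $G(\frac12)\ge0$ by Cauchy-Schwarz.

At $t=0$ we need Li's inequality [14], whose proof is short. At a constrained minimum of $\sum x_i^4$, the $x_i$ are roots of a cubic with no quadratic term. Three distinct values must therefore sum to zero. Together with $\sum x_i=0$, this leaves four patterns:

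| Pattern | $\sum x_i^4/(\sum x_i^2)^2$ |
|---|---|
| $(1,1,1,1,-4)$ | $13/20$ |
| $(0,0,0,1,-1)$ | $1/2$ |
| $(1,1,-1,-1,0)$ | $1/4$ |
| $(2,2,2,-3,-3)$ | $7/30$ |

Hence $G(0)\ge0$, with equality only for permutations of $\pm x^*$.

It follows that $G(t)=(1-2t)G(0)+2tG(\frac12)\ge0$. Equality requires $G(0)=0$. The choice $x=-x^*$ gives $G=240t$, so it is allowed only at $t=0$. This proves the first claim.

The second claim follows from
$$|\hat X\zeta|\ge\sigma(X)|\zeta|\ge\sqrt5\,|X||\zeta|\sin\theta(X),$$
since the last expression is the value of $|\hat X\zeta|$ after rearrangement.

For the third, recall Mirsky's theorem [19]: the Euclidean distance between the ordered singular values of two matrices is at most the Frobenius distance between the matrices. The ordered vector $\omega\in\mathbb R^5$ of moduli therefore obeys $|\omega'|\le|X'|$.

Now $\arcsin(\sigma/\sqrt5|X|)$ is the angular distance from $\omega/|\omega|$ to the union of the hyperplanes $\sum\pm\omega_i=0$. It is 1-Lipschitz on the sphere, and remains so when capped at $\theta_0$. With $\rho=|X|$, we obtain
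$$|\tilde X'|^2=\rho'^2+\rho^2\theta'^2\le|\omega'|^2\le|X'|^2 .$$
Finally, $\big||\zeta|'\big|\le|\zeta'|$. ∎

### Proof of Theorem 1

Let $u$ be minimal, and let $\tilde u=(\phi,\rho X_\theta,ze_0)$ be its rearrangement. By Lemma 1, the energy density of $\tilde u$ nowhere exceeds that of $u$. Thus $\tilde u$ is also minimal, the two densities agree, and both configurations are smooth solutions of the field equations.

For $\gamma=0$, the equations for $X$ and $\zeta$ can each be viewed as linear and homogeneous, with continuous coefficients. At a zero of $z\ge0$ we would have $z'=0$, and hence $z\equiv0$. Similarly $\tilde X$ lies in a pointed cone, so a zero would force $\tilde X'=0$ and $\tilde X\equiv0$. Therefore $\rho,z>0$ everywhere.

The angle obeys
$$(\rho^2\theta')'=\lambda_1\rho^4\frac{dP(X_\theta)}{d\theta}+10\lambda_2\rho^2z^2\sin\theta\cos\theta .\tag{A1}$$
At $\theta=0$ the right side is $-4\lambda_1\rho^4/\sqrt{150}<0$, which is impossible at a minimum of $\theta(y)$. At $\theta=\theta_0$ the first term vanishes and the second is positive, which is impossible at a maximum. Thus $0<\theta<\theta_0$.

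Now apply the equality cases at $y=0$. After a symmetry transformation, $X(0)=\tilde X(0)$. Moreover, $\zeta(0)$ lies in the lowest eigenspace of $\hat X^2$, which by (6) is spanned by $e_0$. A rotation generated by $J$ removes its phase, so $u(0)=\tilde u(0)$.

Join $u$ for $y<0$ to $\tilde u$ for $y>0$. The result has the same tension, so it too is a smooth solution. Uniqueness for the field equations then gives $u=\tilde u$. ∎

### Proof of Lemma 2

On the unit sphere, $\mathcal Q\ge\lambda_4$ if $X$ or $\zeta$ vanishes. The point $\rho^2=z^2=\frac12$, $\theta=\theta_0$ has $\mathcal Q=\lambda_2/20<\lambda_4$. Both fields are therefore nonzero at a minimum.

Lemma 1 reduces the problem to the points $(\rho X_\theta,ze_0)$. The signs found in (A1) exclude $\theta=0$ and $\theta=\theta_0$. The equality cases then show, as above, that every minimiser is equivalent to such a point.

Use the coordinates $I=3a^2+2b^2$ and $D=b^2-a^2$ on the triangle $0\le6D\le I\le1$. With $S=3a-2b$,
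$$\mathcal Q=\tfrac65\lambda_1D^2+\lambda_2(1-I)S^2+\lambda_4(2I-1)^2 .$$
The function $S^2=9a^2+4b^2-12\sqrt{a^2b^2}$ is convex in $(a^2,b^2)$, and hence in $(I,D)$. Its derivatives satisfy
$$\partial_IS^2=\tfrac15\Big(13-\frac{6b}a-\frac{6a}b\Big)\in\big[0,\tfrac15\big],\qquad\partial_DS^2=\tfrac15\Big(\frac{12b}a-\frac{18a}b-6\Big)\in\big[-\tfrac{12}5,0\big].$$
Consequently
$$d^2\mathcal Q\ge\tfrac{12}5\lambda_1\,dD^2-\tfrac{24}5\lambda_2\,|dD\,dI|+\big(8\lambda_4-\tfrac25\lambda_2\big)dI^2 .\tag{A2}$$
This is positive definite by (9). The minimum is thus unique, and it is nondegenerate in the two singlet directions.

Modulo the orbit, the remaining variations are the octet and triplet in $X$, and $\delta\zeta\perp e_0$. They do not mix, by $G_{\rm SM}$ invariance. At second order, the spinor variations raise $\Delta$ by at least $\lambda_2\sum_i(q_i^2-S^2)|\delta\zeta_i|^2$, which is positive by (6).

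For the others, stationarity reads $4\lambda_1\omega_i^3+\mu\omega_i+2\lambda_2Sz^2=0$, with a common coefficient $\mu$. Subtracting the equations for $a$ and $-b$ gives $\mu=-4\lambda_1(a^2-ab+b^2)$. The Hessian eigenvalues $12\lambda_1\omega_i^2+\mu$ are then
$$4\lambda_1(2a-b)(a+b)>0,\qquad4\lambda_1(2b-a)(a+b)>0,\tag{A3}$$
in agreement with the known four-dimensional masses [13]. ∎

### Proof of Theorem 2

For $\epsilon=0$, Eq. (11) gives
$$T=2mv^2+\int dy\,\left(\tfrac12|u'-\nabla W|^2+V_+\right).\tag{A4}$$
The integral vanishes exactly when $N=0$, $\Delta=0$ and $u'=\nabla W$. These conditions give $\phi'=m(v^2-\phi^2)/v$ and a constant direction for $\Phi$. Part (a) now follows from Lemma 2.

For (b), denote (10) by $V_*$, and let $V_k\to V_*$ be any sequence of potentials (2). It suffices to prove the claim along a subsequence.

*Existence.* The nondegenerate vacua of $V_*$ persist and remain SO(10) invariant. After rescaling the fields and subtracting a constant, we may take them to be $u_\pm$, with $V_k(u_\pm)=0$. The function $V_*$ vanishes quadratically at $u_\pm$, is positive elsewhere, and grows quartically. Hence $|V_k-V_*|\le\delta_kV_*$ with $\delta_k\to0$.

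A continuous non-negative potential with exactly two zeros, bounded away from zero at infinity, admits a minimising connection between them [20]. Let $u_k$ be any minimal wall of $V_k$, translated so that $\phi_k(0)=0$.

*Convergence.* The $V_*$-tension of $u_k$ is at most $2mv^2(1+\delta_k)/(1-\delta_k)$. A subsequence therefore converges locally uniformly, and weakly in $H^1_{\rm loc}$. By lower semicontinuity, the integral in (A4) vanishes for the limit $u$. Up to symmetries, $u$ is the wall (12).

This limit carries the whole tension, so the tails of $u_k$ carry arbitrarily little. Leaving a fixed neighbourhood of a vacuum costs a fixed tension. The convergence is therefore uniform on $\mathbb R$.

*Symmetry.* Rotate $u_k$ so as to maximise $\int\Phi_k\cdot\Phi\,dy$. The rotations approach the stabiliser of $u$, so uniform convergence is preserved. The maximisation makes $\Phi_k$ orthogonal in $L^2$ to $T_a\Phi$ for every generator $T_a$.

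Let $\Xi_k\in H^1$ be the part of $\Phi_k$ that is not a $G_{\rm SM}$ singlet. By symmetry, the non-singlet part of $\nabla V_k$ vanishes on singlet configurations. Thus $\Xi_k$ obeys a linear equation
$$(\mathcal L+E_k)\,\Xi_k=0,\qquad\mathcal L=-\partial_y^2+m^2(1-2\,{\rm sech}^2my)+r^2\,{\rm Hess}\,\Delta(n),$$
where $\sup_y\|E_k\|\to0$.

The first two terms of $\mathcal L$ form a non-negative operator with ground state $r(y)$. The essential spectrum of $\mathcal L$ starts at $m^2$. By Lemma 2, its kernel in the non-singlet sector consists only of the modes $T_a\Phi$. It is therefore bounded below by a positive constant on their orthogonal complement, which contains $\Xi_k$. It follows that $\Xi_k=0$ for large $k$.

So $u_k$ is $G_{\rm SM}$ invariant. At $y=0$ its components along $Y$ and $e_0$ are nonzero, so its stabiliser is no larger. ∎

## Appendix B: Perturbations of the warped wall

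We prove Theorem 3. Modes satisfy $\Box_4=m_4^2$, and normalisability refers to the weights displayed below.

The following observation disposes of boundary terms. Suppose that
$$Z'=\mathcal E-m_4^2\,\mathcal W,\qquad\mathcal E,\mathcal W\ge0,\qquad|Z|^2\le\mathcal E\mathcal W,\qquad\int\mathcal W<\infty .$$
Take a compactly supported cutoff $0\le\Theta\le1$ that equals one on $|y|\le\ell$ and has $|\Theta'|\le1/\ell$. Integration by parts gives
$$\left|\int\Theta^2(\mathcal E-m_4^2\mathcal W)\right|\le\frac2\ell\Big(\int\Theta^2\mathcal E\Big)^{1/2}\Big(\int\mathcal W\Big)^{1/2}.$$
Thus $\int\Theta^2\mathcal E$ stays bounded as $\ell\to\infty$, and in the limit
$$m_4^2\int\mathcal W=\int\mathcal E .\tag{B1}$$
In particular, $m_4^2$ is real and non-negative, and it vanishes only if $\mathcal E\equiv0$.

Split $\delta\Phi$ into the direction $n$, the orbit directions $T_an$, and their orthogonal complement. The Hessian of $V$ respects this splitting. Since $F_{MN}=0$ and $n\cdot T_an=0$, the metric mixes only with $\delta\phi$ and $\delta r$. The gauge fields mix only with the orbit directions. Vector perturbations of the metric obey the same equations as for a single-field wall, and have no normalisable solution [8,18].

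### Gravitons, angular scalars and gauge fields

Each of these sectors reduces to an equation
$$-\big(e^{2A}w\,\xi'\big)'+\mathcal U\xi=m_4^2\,w\,\xi ,\tag{B2}$$
with the following coefficients.

| Mode | $w$ | $\mathcal U$ |
|---|---|---|
| Graviton | $e^{2A}$ | $0$ |
| Angular scalar | $r^2e^{2A}$ | $h\,r^4e^{4A}$ |
| Transverse gauge field | $\beta$ | $c\,r^2e^{2A}$ |
| Gauge scalar ($c>0$) | $1/(c\,r^2e^{4A})$ | $1/(\beta e^{2A})$ |

The first row is standard [2,15]. For the second, put $\delta\Phi=r\xi\,e$, where $e$ is one of the 43 eigenvectors of Lemma 2 and $h>0$ is its eigenvalue. The background equation for $r$ then cancels all other potential terms.

For the last two rows, diagonalise $T_an\cdot T_bn$. Its eigenvalues $c$ vanish precisely on $G_{\rm SM}$. When $c>0$ we may use unitary gauge, since $r>0$. The quadratic Lagrangian for a gauge field $B_M$ is
$$-\tfrac14\beta F_{\mu\nu}^2-\tfrac12\beta e^{2A}F_{\mu y}^2-\tfrac12c\,r^2\big(e^{2A}B_\mu^2+e^{4A}B_y^2\big).$$
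Transverse $B_\mu$ gives the third row. For $B_\mu=\partial_\mu\alpha$, define $\xi=\beta e^{2A}(B_y-\alpha')$. The field equations become
$$\xi'=-c\,r^2e^{2A}\alpha,\qquad m_4^2\,\xi=c\,r^2e^{4A}B_y .$$
Eliminating $\alpha$ and $B_y$ gives the fourth row. If $c=0$, then $\xi$ is constant instead, and its norm $\int|\xi|^2/(\beta e^{2A})$ diverges unless $\xi=0$.

Since $A\le0$, identity (B1) applies to (B2) with
$$Z=e^{2A}w\,\bar\xi\xi',\qquad\mathcal E=e^{2A}w|\xi'|^2+\mathcal U|\xi|^2,\qquad\mathcal W=w|\xi|^2 .$$
Hence $m_4^2\ge0$. A massless mode requires $\mathcal U=0$, constant $\xi$, and $\int w<\infty$. This leaves the graviton and, for integrable $\beta$, the gauge bosons of $G_{\rm SM}$.

### Scalars that mix with the metric

From now on write $u=(\phi,r)$ and $\chi=\delta u$. In longitudinal gauge, the traceless Einstein equation gives
$$ds^2=e^{2A}(1+2\psi)\eta_{\mu\nu}dx^\mu dx^\nu+(1-4\psi)dy^2 .$$
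The $\mu y$ and $yy$ Einstein equations and the scalar equations are (cf. [16,18])
$$\psi'+2A'\psi=-\tfrac13\kappa^2u'\cdot\chi ,\tag{B3}$$
$$3m_4^2e^{-2A}\psi=\kappa^2\big(u'\cdot\chi'-u''\cdot\chi+2\psi|u'|^2\big),\tag{B4}$$
$$\chi''+4A'\chi'+m_4^2e^{-2A}\chi-({\rm Hess}\,V)\chi+6\psi'u'+4\psi\nabla V=0 .\tag{B5}$$

Let $K={\rm Hess}\,W$ and $M={\rm Hess}\,V_+\ge0$ along the wall. Then $u''=Ku'$, and (11) gives
$${\rm Hess}\,V=K'+K^2+4A'K-\tfrac43\kappa^2u'u'^T+M .$$
Define $\eta=\chi'-K\chi+2\psi u'$. Equation (B4) becomes
$$3m_4^2e^{-2A}\psi=\kappa^2u'\cdot\eta ,$$
and (B5), with the help of (B3), becomes
$$\eta'+(K+4A')\eta=M\chi-m_4^2e^{-2A}\chi .$$
Together these imply
$$\big(e^{4A}\chi^\dagger\eta\big)'=e^{4A}\big(|\eta|^2+\chi^\dagger M\chi\big)-m_4^2\,e^{2A}\Big(|\chi|^2+\frac6{\kappa^2}|\psi|^2\Big).\tag{B6}$$
Identity (B1) applies again, so $m_4^2$ is real and non-negative.

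Suppose finally that $m_4=0$. Then $\eta=0$ and $M\chi=0$. By (11), $M$ is strictly positive normal to the circle $N=0$. Hence $\chi=\alpha(y)u'$ for some function $\alpha$, and $\eta=0$ gives $\psi=-\alpha'/2$. Equation (B3) reduces to $(\alpha'+2A'\alpha)'=0$, whose solution is
$$\alpha=e^{-2A}\Big(C_1\int_0^ye^{2A}dy'+C_2\Big),\qquad\psi=A'\alpha-\tfrac12C_1 .$$
Convergence of $\int e^{2A}|\psi|^2$ requires the bracket to vanish both at $y=+\infty$ and at $y=-\infty$. Therefore $C_1=C_2=0$, and there is no massless mode in this sector. ∎
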